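\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{alg}{Algorithm}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}

\title{Sharp Asymptotics for Leaf Stripping on Uniform Attachment Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leaf stripping looks for the root of a uniform attachment tree by repeatedly deleting all leaves. We determine its performance to first order. When the error probability is small and the number of rounds is large, the error probability times the number of surviving vertices is close to a constant $\kappa\in[e/(e-1),2]$, defined by a delay equation. With the best stopping rule, keeping at most $K$ vertices gives error $(e^{1/e}\kappa+o(1))/K$ for the worst tree size. We also show that regrowing the stripped tree selectively gives confidence sets of size at most $\exp((2+o(1))\sqrt{\log(1/\e)})$ with error $\e$.
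\end{abstract}

\maketitle

\section{Introduction}

Haigh \cite{Haigh} first asked how well the initial vertex of a random recursive tree can be recovered from the shape of the tree. For later work on this question and its variants, see \cite{SZ,BDL,CX,BB,ABFKLT,CDL}.

The random recursive tree, or uniform attachment tree, $T_n$ has vertex set $[n]$ and root $1$. Each vertex $i\ge2$ is joined to a uniform element of $[i-1]$, independently of the other choices. A \emph{root-finding algorithm} sees $T_n$ without its labels and returns a set of vertices, called a \emph{confidence set}. Its \emph{error probability} is the probability that this set misses vertex $1$.

Bubeck, Devroye and Lugosi \cite{BDL} proved that error $\e$ is attainable with a set whose size does not depend on $n$, and that size $\exp(c\sqrt{\log(1/\e)})$ is necessary for some $c>0$. Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{ABFKLT} showed that ranking vertices by the rumor centrality of \cite{SZ} matches this bound up to the value of $c$. Several other centrality measures are compared in \cite{CDL}.

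This paper concerns the \emph{leaf-stripping} algorithm analyzed by Addario-Berry, Brandenberger, Briend, Broutin and Lugosi \cite{ABBBL}. Here a leaf is a vertex of degree at most one.

\begin{alg}[Leaf stripping]
Start from $T^{(0)}=T_n$. In round $h\ge1$, delete every leaf of $T^{(h-1)}$ and call the result $T^{(h)}$.
\end{alg}

Put $m_n=\lceil e\log n-\frac32\log\log(n+1)\rceil$ and $R_k(T_n)=T^{(m_n-k)}$. The main theorem of \cite{ABBBL} provides a constant $\gamma$ such that, for a suitable $k=k(\e)$ and $K=\e^{-\gamma}$,
\begin{equation}\label{eq:goal}
\P\{1\in R_k(T_n)\text{ and }|R_k(T_n)|\le K\}\ge1-\e\qquad\text{for all large }n.
\end{equation}
The proof there requires $\gamma>8e\log2$. The same paper shows that $K$ must be at least some positive power of $1/\e$.

We find the exact first-order relation between size and error, for all tree sizes and numbers of rounds. Let $\rho=e^{-1/e}$, and define $\Phi:[0,\infty)\to(0,1]$ and $\kappa$ by
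\begin{equation}\label{eq:Phi}
\Phi(u)=\exp\Big(-\int_0^{\rho u}\Phi(v)\,dv\Big),\qquad \kappa=\int_0^\infty\big(1-u\Phi(u)\big)\,du.
\end{equation}
We prove below that $e/(e-1)\le\kappa\le2$. Numerical integration indicates $\kappa\approx1.66$, a value that we do not use. Also let
\[
a_h=\sum_{j\ge1}\P\{\hgt(T_j)<h\},\qquad b_h=\sum_{j\ge1}\frac{\P\{\hgt(T_j)\ge h\}}{j(j+1)},\qquad \kappa_h=a_hb_h,
\]
where $\hgt$ denotes height.

\begin{thm}\label{thm:main}
There exist $c,C>0$ such that for all $h\ge1$, $n\ge a_h$ and $\de\in(0,1]$, writing $\mu=n/a_h$,
\[
\Big|\P\{1\notin T^{(h)}\}-\frac1\mu\Big|\le\frac C{\mu^2}
\]
and
\[
\P\Big\{1\in T^{(h)}\text{ and }\big||T^{(h)}|-\kappa_h\mu\big|>\de\mu\Big\}\le \frac{C}{\de^{2}}\,e^{-c\de^2\mu}.
\]
Moreover, $\kappa_h$ increases from $\kappa_1=1/2$ to $\kappa$, and $a_h\sim Ae^{h/e}h^{3/(2e)}$ for some $A\in(0,\infty)$.
\end{thm}

So in a large tree, about $\kappa/\e$ vertices remain when the error probability has reached a small value $\e$. Each further round multiplies the error by about $e^{1/e}$, which makes the optimal constants oscillate. To state them, let $K(\e)$ be the least $K$ for which \eqref{eq:goal} holds with some $k\in\N$. Let $S_K(T_n)$ be the first of the trees $T^{(0)},T^{(1)},\dots$ that has at most $K$ vertices.

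\begin{thm}\label{thm:constants}
\textup{(i)} We have
\[
\liminf_{\e\to0}\e K(\e)=e^{1/e}\kappa,\qquad\limsup_{\e\to0}\e K(\e)=e^{2/e}\kappa,
\]
and $K(\e)$ is attained with $k=e\log(1/\e)+O(1)$.

\textup{(ii)} As $K\to\infty$,
\[
\sup_{n\ge1}\P\{1\notin S_K(T_n)\}\sim\frac{e^{1/e}\kappa}K,\qquad
\liminf_{n\to\infty}\P\{1\notin S_K(T_n)\}\sim\frac\kappa K.
\]
The first relation also holds with $\limsup_{n\to\infty}$ in place of $\sup_{n\ge1}$.
\end{thm}

A rule that chooses the number of rounds after seeing the tree, and returns at most $K$ vertices, returns a subset of $S_K(T_n)$. Hence no stopping rule improves on Theorem~\ref{thm:constants}(ii). One can do much better, however, by using all the stripped trees together.

\begin{alg}[Leaf stripping with regrowth]
Given $m,\ell\in\N$, strip for $m$ rounds and return
\[
Q_{m,\ell}(T_n)=\{v:D(v)\le\ell\},\qquad\text{where}\quad D(v)=\sum_{h=1}^m\dist(v,T^{(h)})
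\]
and $\dist(v,\varnothing)=\infty$.
\end{alg}

This takes linear time. Indeed, suppose that $T^{(m)}\neq\varnothing$. Then $D=0$ on $T^{(m)}$, and if $v$ is deleted in round $i\le m$ while attached to $v'$, then $D(v)=D(v')+m-i+1$.

\begin{thm}\label{thm:regrow}
There exists $C>0$ such that the following holds for all sufficiently small $\e>0$. Let $\Lambda=\log(1/\e)$, $n\ge\Lambda^2$, $\ell=\lceil e\Lambda\rceil$ and $m=\max\{h:a_h\le n/\Lambda^2\}$. Then
\[
\P\Big\{1\in Q_{m,\ell}(T_n)\text{ and }|Q_{m,\ell}(T_n)|\le\Lambda^Ce^{2\sqrt\Lambda}\Big\}\ge1-\e.
\]
\end{thm}

For $n<\Lambda^2$ one may return the whole tree. By the lower bound of \cite{BDL}, the size in Theorem~\ref{thm:regrow} is optimal among all algorithms up to the constant in the exponent. We do not address whether the constant $2$ is optimal.

\medskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item Stepanyants, Krapivsky, Hartle and Krioukov \cite{SKHK} showed that, for fixed $h$, the fraction of vertices surviving $h$ rounds tends to $b_h$ as $n\to\infty$. Their Conjecture~1 states that $b_h-b_{h+1}$ has order $e^{-h/e}h^{-3/(2e)}$. Theorem~\ref{thm:main} proves this in the stronger form $b_h-b_{h+1}\sim(1-\rho)\kappa A^{-1}e^{-h/e}h^{-3/(2e)}$.
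\item The equation for $\Phi$, and the use of an intersection property to show that it governs the height of $T_n$, are due to Drmota \cite{Drmota}; see also \cite[Chapter 6]{DrmotaBook}. We give a version of that argument in Section~\ref{sec:height}, because we need monotonicity and uniform tail bounds. Bivariate generating functions were used in \cite{HHW} to study a fixed number of stripping rounds in simply generated trees.
\item The score $D$ is modelled on the logarithm of rumor centrality \cite{SZ,BDL}. Deletion rounds take the place of the logarithms of subtree sizes.
\end{itemize}

\subsection{Notation}
We identify a tree with its vertex set. In a rooted tree $T$, let $T^{v,\downarrow}$ be the subtree formed by $v$ and its descendants, and write
\[
\chi(v)=\hgt(T^{v,\downarrow}),\qquad F_h(T)=\{v\in T:\chi(v)\ge h\}.
\]
We write $u\preceq v$ if $v\in T^{u,\downarrow}$. Let $p_h(j)=\P\{\hgt(T_j)<h\}$ and $q_h(j)=1-p_h(j)$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $x_+=\max(x,0)$.

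\section{Preliminaries}

\subsection{Stripping and cutting}
By induction on $h$, a vertex lies in $T^{(h)}$ exactly when two edge-disjoint paths of length $h$ start from it; for the root this is noted in \cite{ABBBL}. At least one of these paths goes downwards. Conversely, if the root has two such paths, then every other vertex has a path of length at least $h$ that starts upwards. Therefore
\begin{equation}\label{eq:TF}
T^{(h)}\subseteq F_h(T_n),\qquad\text{with equality if }1\in T^{(h)}.
\end{equation}

The tree $T_n$ is uniform among the $(n-1)!$ increasing trees on $[n]$. To specify such a tree with a marked child of the root whose subtree has $n-j$ vertices, we choose $n-j$ labels and two increasing trees. This can be done in $\binom{n-1}{n-j}(j-1)!\,(n-j-1)!=(n-1)!/(n-j)$ ways. So, for nonnegative functions $f_1,f_2$ of rooted unlabelled trees,
\begin{equation}\label{eq:cut}
\E\sum_{v\text{ child of }1}f_1(T_n\setminus T_n^{v,\downarrow})\,f_2(T_n^{v,\downarrow})=\sum_{j=1}^{n-1}\frac{\E f_1(T_j)\;\E f_2(T_{n-j})}{n-j}.
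\end{equation}
Since $q_h$ is nondecreasing and $\sum_{j\ge i}1/(j(j+1))=1/i$, we also have
\begin{equation}\label{eq:qb}
q_h(i)/i\le b_h\qquad\text{for all }i\ge1.
\end{equation}

\subsection{Embedding in the Yule tree}
Start with one individual at time $0$, and let every individual have children at rate one. Let $\Y_t$ be the family tree at time $t$. We use two standard facts.
\begin{itemize}
\item[(Y1)] We may write $\Y_t=T_{|\Y_t|}$, where $|\Y_t|$ is independent of the growing sequence $(T_j)_{j\ge1}$ and $\P\{|\Y_t|=j\}=e^{-t}(1-e^{-t})^{j-1}$.
\item[(Y2)] The ages of the children of the root of $\Y_t$ form a Poisson process of rate one on $[0,t]$. Given the ages, their subtrees are independent, and the subtree of a child of age $s$ is distributed as $\Y_s$.
\end{itemize}
Let $M_h$ be the first time at which the height reaches $h$, and let $g_h(t)=\P\{M_h>t\}$ for $t\in\R$. By (Y2),
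\begin{equation}\label{eq:A}
g_0=\mathbf 1_{(-\infty,0)},\qquad g_{h+1}=\A g_h,\qquad\text{where}\quad\A f(t)=\exp\Big(-\int_{-\infty}^t(1-f(s))\,ds\Big).
\end{equation}
Put $G_h(z)=\sum_{j\ge1}p_h(j)z^{j-1}$. By (Y1), $g_h(t)=e^{-t}G_h(1-e^{-t})$ for $t\ge0$. It follows that
\begin{equation}\label{eq:G}
G_0=0,\qquad G_{h+1}(z)=\exp\Big(\int_0^zG_h(x)\,dx\Big),\qquad b_h=\int_0^\infty e^{-t}(1-g_h(t))\,dt.
\end{equation}
In particular, $G_h$ is entire and $a_h=G_h(1)$ is finite. We have $a_0=0$, $a_1=1$, $a_2=e$, $b_0=1$ and $b_1=1/2$.

\subsection{The limiting equation}
The power series solving $\Phi'(u)=-\rho\Phi(u)\Phi(\rho u)$ with $\Phi(0)=1$ has coefficients of modulus at most one, by induction. It therefore solves the equation in \eqref{eq:Phi} near $0$. That equation extends any solution from $[0,U]$ to $[0,U/\rho]$, and Gr\"onwall's inequality gives uniqueness. Write $L(u)=1-u\Phi(u)$.

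\begin{lem}\label{lem:wave}
We have $0<L(u)\le Cu^{-\theta}$ for all $u>0$ and $\theta\in[0,5/2]$. Moreover, $e/(e-1)\le\kappa\le2$.
\end{lem}

\begin{proof}
Clearly $L(0)=1$ and $L<1$ on $(0,\infty)$. Differentiation gives
\begin{equation}\label{eq:L}
-uL'(u)=(1-L(u))L(\rho u).
\end{equation}
As long as $L$ stays positive, the function $\lambda(u)=-uL'(u)/L(u)$ thus satisfies $\lambda=\Psi[\lambda]$, where
\[
\Psi[\lambda](u)=\Big(1-\exp\Big(-\int_0^u\lambda(v)\frac{dv}v\Big)\Big)\exp\Big(\int_{\rho u}^u\lambda(v)\frac{dv}v\Big).
\]
Near $0$ we have $\lambda(u)\sim u$. Suppose that $L>0$ and $\lambda<e$ on $(0,u_0)$. Then $L(u_0)\ge L(\rho u_0)/e>0$, and \eqref{eq:L} gives $\lambda(u_0)<e$. So both inequalities hold on all of $(0,\infty)$. By \eqref{eq:L}, $L$ is decreasing. Its limit is $0$, since otherwise $-uL'(u)$ would have a positive limit. Hence $\lambda_*=\liminf_{u\to\infty}\lambda(u)\in[0,e]$ satisfies $\lambda_*\ge e^{\lambda_*/e}$, which forces $\lambda_*=e$. Thus $L(u)=u^{-e+o(1)}$ as $u\to\infty$, and the first claim follows.

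To bound $\kappa$, we compare $L$ with $\tilde L(u)=(1+\alpha u/s)^{-s}$, where $s>1$ and $\alpha>0$. Put $\tilde\lambda=-u\tilde L'/\tilde L$ and $y=(1+\alpha u/s)^{-1}$. Then $\tilde\lambda(u)-\Psi[\tilde\lambda](u)$ has the sign of
\[
f_s(y)=s(1-y)\big(\rho+(1-\rho)y\big)^s-1+y^s.
\]
Suppose that $f_s\le0$ on $[0,1]$ and $\alpha<1$. Then $\tilde\lambda<\lambda$ near $0$, and at a first point of equality we would have $\tilde\lambda\le\Psi[\tilde\lambda]<\Psi[\lambda]=\lambda$, a contradiction. So $L\le\tilde L$, and letting $\alpha\to1$ gives $\kappa\le s/(s-1)$. In the same way, taking $\alpha>1$, the inequality $f_s\ge0$ implies $\kappa\ge s/(s-1)$.

The polynomial $f_2(y)/(1-y)$ is convex, equals $2\rho^2-1<0$ at $0$, and vanishes at $1$. Hence $\kappa\le2$. For $s=e$, put $b=1/\rho-1$. Then $f_e(0)=f_e(1)=0$ and $f_e'(y)=(1+by)^{e-1}\phi(y)$, where
\[
\phi(y)=e\Big(\frac y{1+by}\Big)^{e-1}+eb-1-(e+1)by,\qquad
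\phi'(y)=\frac{e(e-1)y^{e-2}}{(1+by)^{e}}-(e+1)b.
\]
The function $\phi'$ first increases and then decreases, with $\phi'(0)<0$ and $\phi'(1)=e-1-(e+1)b>0$. So $\phi$ first decreases and then increases on $[0,1]$. Since $\phi(0)>0$ and $\phi(1)=0$, it is first positive and then negative. This gives $f_e\ge0$.
\end{proof}

\subsection{Uniform bounds on the height}\label{sec:height}
We use the following theorem of A\"id\'ekon \cite[Theorem 1.1]{Aidekon}. Consider a supercritical branching random walk on $\R$ that survives almost surely and has non-lattice displacements $(V_i)$, possibly infinite in number. Put $X=\sum_ie^{-V_i}$ and $\tilde X=\sum_i(V_i)_+e^{-V_i}$. Suppose that $\E X=1$ and $\E\sum_iV_ie^{-V_i}=0$, and that $\sum_iV_i^2e^{-V_i}$, $X(\log X)_+^2$ and $\tilde X(\log\tilde X)_+$ are integrable. Then the minimal position in generation $h$, minus $\frac32\log h$, converges in law to a finite random variable.

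Place each individual of the Yule tree born at time $t$ in generation $h$ at position $et-h$. The displacements form a Poisson process of intensity $1/e$ on $[-1,\infty)$. The hypotheses hold by direct integration; in particular, $X$ and $\tilde X$ have finite variance. Consequently,
\begin{equation}\label{eq:aidekon}
M_h-\frac he-\frac3{2e}\log h\quad\text{converges in law.}
\end{equation}

For $h\ge1$, define
\[
\Phi_h(u)=\frac{G_h(1-u/a_h)}{a_h}\quad(u\le a_h),\qquad L_h(u)=\P\{M_h\le\log(a_h/u)\}\quad(u>0).
\]
Thus $L_h(u)=1-u\Phi_h(u)$ for $0<u\le a_h$, and $L_h(u)=0$ for $u\ge a_h$.

\begin{lem}\label{lem:height}
\textup{(i)} $L_h$ increases pointwise to $L$, and $\kappa_h$ increases to $\kappa$.

\textup{(ii)} $e^{1/e}\le a_{h+1}/a_h\le e$ for $h\ge1$, and $a_h\sim Ae^{h/e}h^{3/(2e)}$ for some $A\in(0,\infty)$.

\textup{(iii)} For $h\ge0$ we have $a_{h+1}b_h=-\int_0^\infty\log(1-L_{h+1}(u))\,du$. This increases to $e^{1/e}\kappa<3$.
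\end{lem}

\begin{proof}
Consider functions $f:\R\to[0,1]$ with $1-f$ integrable at $-\infty$. Call $f$ \emph{steeper} than $g$ if, for some $t_*\in[-\infty,\infty]$, we have $f\ge g$ on $(-\infty,t_*)$ and $f\le g$ on $(t_*,\infty)$. Since $\log\A f(t)-\log\A g(t)=\int_{-\infty}^t(f-g)$, the operator $\A$ preserves this relation. It also commutes with translations.

Let $w(t)=1-L(e^{-t})$. By \eqref{eq:L}, $(\log w)'(t)=-(1-w(t+1/e))$, so $\A w(t)=w(t-1/e)$. Now $g_0$ is steeper than every translate of $g_1$ and of $w$. Hence $g_h$ is steeper than every translate of $g_{h+1}$ and of $w$. For $h\ge1$ we have $g_h(t)\sim a_he^{-t}$ and $w(t)\sim e^{-t}$ as $t\to\infty$. So, for $\de>0$, the inequalities
\[
g_h(t+\log a_h)\ge g_{h+1}(t+\log a_{h+1}+\de),\qquad g_h(t+\log a_h)\ge w(t+\de)
\]
are strict for large $t$. By steepness they hold for all $t$. Letting $\de\to0$ gives $L_h\le L_{h+1}\le L$.

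Put $\rho_h=a_{h-1}/a_h$. By \eqref{eq:G}, $L_h(u)=1-u+\rho_hu^2+O(u^3)$ as $u\to0$, whereas $L(u)=1-u+\rho u^2+O(u^3)$. Thus $1/e=\rho_2\le\rho_3\le\dots\le\rho$, which is the first part of (ii). The distribution functions $L_h(e^{-t})$ of $M_h-\log a_h$ increase with $h$ and lie between $L_1(e^{-t})$ and $L(e^{-t})$. So $M_h-\log a_h$ converges in law. By \eqref{eq:aidekon}, the difference of the two centerings converges, which completes (ii).

In particular, $\rho_h\to\rho$. By \eqref{eq:G}, $\Phi_h(u)=\exp(-\int_0^{\rho_hu}\Phi_{h-1})$ for $h\ge2$ and $0\le u\le a_h$. By bounded convergence, $\lim_h\Phi_h$ solves the equation in \eqref{eq:Phi}, so $L_h\uparrow L$. Substituting $u=a_he^{-t}$ in the formula for $b_h$ in \eqref{eq:G} gives $\kappa_h=\int_0^\infty L_h$. This proves (i).

Finally, by \eqref{eq:A} and Fubini's theorem,
\[
-\int_0^\infty\log(1-L_{h+1}(u))\,du=a_{h+1}\int_0^\infty e^{-t}\int_0^t(1-g_h(s))\,ds\,dt=a_{h+1}b_h.
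\]
This is nondecreasing in $h$ by (i), and equals $\kappa_h/\rho_{h+1}$ for $h\ge1$.
\end{proof}

\begin{lem}\label{lem:short}
For all $h\ge1$, $u\le a_h$ and $i\ge1$,
\[
\Big|\frac1{\Phi_h(u)}-1\Big|\le|u|,\qquad\sum_{j\ge1}p_h(j)e^{j/(3a_h)}\le3a_h,\qquad p_h(i)\le6e^{-i/(6a_h)}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:G}, the derivative of $1/\Phi_h$ at $u$ is $(G_{h-1}/G_h)(1-u/a_h)\in[0,1]$. This gives the first bound. Taking $u=-1/2$, we get $G_h(z)\le2a_h$ for $z=1+1/(2a_h)$. The second bound follows because $e^{1/(3a_h)}\le z\le3/2$. Keeping only the terms with $i/2\le j\le i$ gives the third bound when $i\ge a_h$, and it is trivial otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The statements about $\kappa_h$ and $a_h$ are contained in Lemma~\ref{lem:height}. By \eqref{eq:TF}, the two lemmas below prove the rest. Throughout this section, $h\ge1$ and $\mu=n/a_h\ge1$.

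\subsection{Survival of the root}

\begin{lem}\label{lem:detect}
We have $|\P\{1\notin T^{(h)}\}-1/\mu|\le C/\mu^2$.
\end{lem}

\begin{proof}
The root is deleted within $h$ rounds exactly when at most one of its children has $\chi\ge h-1$. By \eqref{eq:cut},
\[
\P\{1\notin T^{(h)}\}=p_h(n)+\sum_{j=1}^{n-1}p_h(j)\frac{q_{h-1}(n-j)}{n-j}.
\]
Lemma~\ref{lem:short} gives $p_h(n)\le6e^{-\mu/6}$, as well as $\sum_{j>n/2}p_h(j)\le3a_he^{-\mu/6}$ and $\sum_jjp_h(j)\le Ca_h^2$. By \eqref{eq:qb} and Lemma~\ref{lem:height}(iii), the terms with $j>n/2$ contribute at most $3a_hb_{h-1}e^{-\mu/6}\le9e^{-\mu/6}$. For $j\le n/2$ we have $q_{h-1}(n-j)\ge q_h(n-j)\ge1-6e^{-\mu/12}$. So these terms contribute
\[
\frac1n\sum_{j\le n/2}p_h(j)\Big(1+O(j/n)+O(e^{-\mu/12})\Big)=\frac1\mu+O(\mu^{-2}).\qedhere
\]
\end{proof}

\subsection{Number of surviving vertices}
Note that $\kappa_h\mu=nb_h$.

\begin{lem}\label{lem:size}
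For $\de\in(0,1]$, we have $\P\{||F_h(T_n)|-nb_h|>\de\mu\}\le C\de^{-2}e^{-c\de^2\mu}$.
\end{lem}

\begin{proof}
Let $N_j=|F_h(T_j)\setminus\{1\}|$. For $y=1+\eta$ with $0<|\eta|\le1/4$, put $W(z)=\sum_{j\ge1}\E[y^{N_j}]z^{j-1}$. If $\hgt(T_j)<h$ then $|F_h(T_j)|=N_j=0$, and otherwise $|F_h(T_j)|=N_j+1$. The corresponding series for $|F_h(T_j)|$ is therefore $yW-\eta G_h$. The count $N_j$ is the sum of $|F_h|$ over the subtrees of the children of the root. So (Y1) and (Y2) give $W(z)=\exp\int_0^z(yW-\eta G_h)$ for small $z$. By \eqref{eq:G}, the solution is
\begin{equation}\label{eq:W}
W(z)=\frac{G_{h+1}(z)^{-\eta}}{1-y\int_0^zG_{h+1}(x)^{-\eta}\,dx}.
\end{equation}
The denominator decreases on $[0,\infty)$. By Pringsheim's theorem, the series converges, and \eqref{eq:W} holds, at every $z>0$ where the denominator is positive.

Write $a=a_{h+1}$ and $z=1-u/a$ with $|u|\le1/2$. Let $\psi=-\log(1-L_{h+1})$, so that $\Phi_{h+1}(v)^{-\eta}=v^\eta e^{\eta\psi(v)}$ on $(0,a]$. Using $1=ya^{-y}\int_0^av^\eta\,dv$, we can rewrite the denominator in \eqref{eq:W} as $ya^{-y}\Delta$, where
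\[
\Delta=\int_0^av^\eta\big(1-e^{\eta\psi(v)}\big)\,dv+\int_0^u\Phi_{h+1}(v)^{-\eta}\,dv.
\]
By Lemma~\ref{lem:short}, the second integral is $u+O(|\eta|u^2)$. For the first, the identity $v^\eta(1-e^{\eta\psi})=-\eta\int_0^\psi e^{\eta(s+\log v)}ds$ gives
\[
\big|v^\eta(1-e^{\eta\psi})+\eta\psi\big|\le\eta^2\,\psi\,(\psi+|\log v|)\,e^{(\psi+|\log v|)/4}.
\]
We have $0\le\psi\le-\log(1-L)$. This upper bound is $\log(1/v)+O(1)$ near $0$ and $O(v^{-2})$ near infinity. Hence the right side has integral $O(\eta^2)$, uniformly in $h$. By Lemma~\ref{lem:height}(iii),
\[
\Delta=u-\eta ab_h+O(\eta^2+|\eta|u^2),\qquad ab_h<3.
\]
Choose $u=\eta ab_h+C_1\eta^2$, where $C_1$ is a large absolute constant. Then $\Delta\ge\eta^2$ whenever $|\eta|$ is below a small absolute constant, and so
\[
W(z)=\frac{a\,\Phi_{h+1}(u)^{-\eta}}{y\Delta}\le\frac{Ca}{\eta^2}.
\]

Since $N_j$ is nondecreasing in $j$, we have $\E y^{N_j}\ge\E y^{N_n}$ for all $j\ge n$ if $\eta>0$, and for all $j\le n$ if $\eta<0$. In either case there are $\lceil a_h\rceil\ge a/e$ such indices $j\ge1$ with $|j-n|<a_h$, and each has $z^{j-1}\ge cz^n$. Therefore
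\[
\E y^{|F_h(T_n)|}\le2\,\E y^{N_n}\le C\eta^{-2}z^{-n}\le C\eta^{-2}\exp(\eta nb_h+C\eta^2\mu).
\]
Apply Markov's inequality, with $\eta>0$ for the upper tail and $\eta<0$ for the lower tail. As $\log y=\eta+O(\eta^2)$ and $nb_h\le2\mu$, each tail has probability at most $C\eta^{-2}\exp(-|\eta|\de\mu+C\eta^2\mu)$. Now take $|\eta|$ to be a small constant multiple of $\de$.
\end{proof}

\section{Proof of Theorem \ref{thm:constants}}

Fix $\de\in(0,1/2)$.

\begin{proof}[Proof of \textup{(i)}]
Let $\theta_n=m_n-e\log n+\frac32\log\log(n+1)$. The limit points of $(\theta_n)$ fill $[0,1]$. By Lemma~\ref{lem:height}(ii), for fixed $k$ we have $a_{m_n-k}/n\sim A'e^{(\theta_n-k)/e}$, where $A'=Ae^{3/(2e)}$. Hence the limit points of $\mu_{n,k}=n/a_{m_n-k}$ as $n\to\infty$ fill the interval $[\nu_k,\nu_{k+1}]$, where $\nu_k=e^{(k-1)/e}/A'$. Also $\kappa_{m_n-k}\to\kappa$.

Let $\e$ be small, and let $k_\pm$ be the least $k$ with $\nu_k\ge(1\pm\de)/\e$. Take $k=k_+$ and $n$ large. By Theorem~\ref{thm:main}, the root is deleted with probability at most $\e/(1+\de)+O(\e^2)$. The probability that it survives and $|R_k(T_n)|>(1+\de)\kappa\nu_{k+1}$ is $o(\e)$. Thus
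\[
K(\e)\le(1+\de)\kappa\,\nu_{k_++1}.
\]

Conversely, let $k=k_--1$. Along a sequence with $\mu_{n,k}\to\nu_k$, the error probability is eventually at least $\e/(1-\de)-O(\e^2)>\e$. The error is nonincreasing in $k$, so \eqref{eq:goal} forces $k\ge k_-$. For any such $k$, take a sequence with $\mu_{n,k}\to\nu_{k+1}$. Along it, Theorem~\ref{thm:main} eventually gives
\[
\P\{1\in R_k(T_n)\text{ and }|R_k(T_n)|\le(1-\de)\kappa\nu_{k+1}\}\le1/2.
\]
So \eqref{eq:goal} also forces $K\ge(1-\de)\kappa\nu_{k+1}\ge(1-\de)\kappa\,\nu_{k_-+1}$.

As $\e\to0$, the quantity $\e\nu_{k_\pm+1}/(1\pm\de)$ has lower limit $e^{1/e}$ and upper limit $e^{2/e}$. Letting $\de\to0$ gives both limits in (i). The bounds also show that an optimal $k$ has $\nu_k$ of order $1/\e$, that is, $k=e\log(1/\e)+O(1)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
There is no error when $n\le K$. For $n>(1\pm\de)K$, let $h_\pm\ge1$ be the least $h$ with $nb_h\le(1\pm\de)K$. Since $a_h/n=\kappa_h/(nb_h)=a_hb_{h-1}/(nb_{h-1})$, Lemma~\ref{lem:height}(iii) gives
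\begin{equation}\label{eq:range}
\kappa_{h_\pm}\le(1\pm\de)K\,\frac{a_{h_\pm}}n\le e^{1/e}\kappa.
\end{equation}
As $n\to\infty$, the middle term has lower limit $\kappa$ and upper limit $e^{1/e}\kappa$. Indeed, for large $h$ we have $h_\pm=h$ at $n=\lfloor(1\pm\de)K/b_h\rfloor$, and $h_\pm=h+1$ at the next value of $n$.

By \eqref{eq:TF}, if $1\in T^{(h_-)}$ and $|F_{h_-}(T_n)|\le K$, then $1\in S_K(T_n)$. On the other hand, suppose that $1\notin T^{(h_+)}$ and $|F_{h_+-1}(T_n)|>K$. Then every $T^{(i)}$ that contains the root equals $F_i(T_n)\supseteq F_{h_+-1}(T_n)$, so $1\notin S_K(T_n)$.

By \eqref{eq:range}, $n/a_{h_\pm}$ is of order $K$. Lemma~\ref{lem:size}, applied with $\de/4$, shows that each of the two size conditions fails with probability $o(1/K)$, uniformly in $n$. (The second condition always holds if $h_+=1$.) Lemma~\ref{lem:detect} now yields
\[
\frac{a_{h_+}}n-o(1/K)\le\P\{1\notin S_K(T_n)\}\le\frac{a_{h_-}}n+o(1/K).
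\]
The lower bound is uniform over $n>(1+\de)K$, and the upper bound is uniform over $n>K$. Combine these bounds with \eqref{eq:range} and the two limits stated after it. Then let $K\to\infty$ and $\de\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:regrow}}

In this section $\e$ is small, $\Lambda$, $\ell$ and $m$ are as in the theorem, and $\mu=n/a_m$. We have $m\ge1$, and $\Lambda^2\le\mu\le e\Lambda^2\le\ell^2$ by Lemma~\ref{lem:height}(ii). The theorem follows from the next two lemmas.

\subsection{The score of the root}

\begin{lem}\label{lem:score}
We have $\P\{D(1)>\ell\}\le\e/2$.
\end{lem}

\begin{proof}
For a downward path $1=v_1,\dots,v_r$ and $i<r$, let $B_i=T_n^{v_i,\downarrow}\setminus T_n^{v_{i+1},\downarrow}$, rooted at $v_i$. Call the path \emph{thin} if $B_1,\dots,B_{r-1}$ all have height less than $m$ and their total size is at most $n/2$. Suppose that $j_1+\dots+j_{r-1}=j\le n/2$ and $f\ge0$. Iterating \eqref{eq:cut} gives
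\begin{equation}\label{eq:paths}
\E\sum_{v_1,\dots,v_r}\mathbf 1\big\{|B_i|=j_i,\ \hgt(B_i)<h_i\text{ for }i<r\big\}\,f(T_n^{v_r,\downarrow})\le\E f(T_{n-j})\prod_{i<r}\frac{2p_{h_i}(j_i)}n.
\end{equation}

Take a longest downward path $v_1,v_2,\dots$ from the root, and let $v_1,\dots,v_r$ be its longest thin initial segment. If $\chi(v_r)\ge m$, then $v_{r+1}$ and $B_r$ are defined, and $\chi(v_{r+1})\ge m-1$. There are three cases.

\emph{Case 1: $\chi(v_r)<m$.} By \eqref{eq:paths} and Lemma~\ref{lem:short}, this has probability at most
\[
6e^{-\mu/12}\sum_{r\ge1}(2/\mu)^{r-1}\le Ce^{-\mu/12}.
\]

\emph{Case 2: $\chi(v_r)\ge m$ and $\hgt(B_r)<m$.} By the maximality of $r$, the sizes $j_i=|B_i|$ satisfy $j_1+\dots+j_r>n/2$. Thus $e^{-\mu/6}\prod_{i\le r}e^{j_i/(3a_m)}\ge1$. By \eqref{eq:cut} and \eqref{eq:qb}, the step from $v_r$ to $v_{r+1}$ contributes a factor of at most $p_m(j_r)b_{m-1}$ in \eqref{eq:paths}. Summing over the sizes with Lemma~\ref{lem:short}, we bound the probability of this case by
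\[
3a_mb_{m-1}\,e^{-\mu/6}\sum_{r\ge1}(6/\mu)^{r-1}\le Ce^{-\mu/6}.
\]

\emph{Case 3: $\chi(v_r)\ge m$ and $\hgt(B_r)\ge m$.} For $i\le r$ and $h\le\hgt(B_i)$ we have $v_i\in T^{(h)}$: one path of length $h$ from $v_i$ lies in $B_i$, and another continues along the longest path. So $\dist(1,T^{(h)})\le|\{i<r:\hgt(B_i)<h\}|$ for $h\le m$. Summing over $h$ gives $D(1)\le\sum_{i<r}k_i$, where $k_i=m-\hgt(B_i)\in[m]$. By \eqref{eq:paths} and Lemma~\ref{lem:height}(ii), a given sequence $(k_1,\dots,k_{r-1})$ occurs with probability at most
\[
\prod_{i<r}\frac{2a_{m-k_i+1}}n\le\prod_{i<r}\frac3\mu e^{-k_i/e}.
\]
Hence the probability that Case 3 occurs and $D(1)>\ell$ is at most
\[
\sum_{s>\ell}e^{-s/e}\sum_{d=1}^s\binom{s-1}{d-1}\Big(\frac3\mu\Big)^d=\frac3\mu\sum_{s>\ell}e^{-s/e}\Big(1+\frac3\mu\Big)^{s-1}\le\frac{C\e}\mu.
\]
Since $\mu\ge\Lambda^2$, all three bounds are $o(\e)$.
\end{proof}

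\subsection{Size of the regrown set}

\begin{lem}\label{lem:count}
We have $\P\{|Q_{m,\ell}(T_n)|>\Lambda^Ce^{2\sqrt\Lambda}\}\le\e/2$.
\end{lem}

\begin{proof}
Call a vertex $v$ of a rooted tree $T$ \emph{cheap} if $\sum_{u\preceq v}(m-\chi(u))_+\le\ell$, and let $Z(T)$ be the number of cheap vertices. Ancestors of cheap vertices are cheap. A cheap vertex stays cheap in any subtree $T^{u,\downarrow}$ that contains it, and adding a leaf to $T$ cannot decrease $Z(T)$. By \eqref{eq:TF},
\[
\dist(v,T^{(h)})\ge\dist(v,F_h(T_n))\ge|\{u\preceq v:\chi(u)<h\}|.
\]
Summing over $h\in[m]$ shows that $|Q_{m,\ell}(T_n)|\le Z(T_n)$.

Let $t_0=\log n$ and $\Y=\Y_{t_0}$. By (Y1), the event $\{|\Y|\ge n\}$ has probability at least $1/e$ and is independent of $T_n$. Hence, for all $K$,
\begin{equation}\label{eq:depoisson}
\P\{|Q_{m,\ell}(T_n)|>K\}\le e\,\P\{Z(\Y)>K\}.
\end{equation}

We first record a tail bound. Let $\bar a_h=\max(a_h,1)$. Lemmas~\ref{lem:wave} and~\ref{lem:height}(i) give $\P\{\hgt(\Y_t)\ge h\}\le C(e^t/\bar a_h)^\theta$ for $t\ge0$ and $\theta\in[0,5/2]$. By Lemma~\ref{lem:height}(ii), $\bar a_h$ is within constant factors of $e^{h/e}(h+1)^{3/(2e)}$. If $(m-\ell)_+\le h<m$, then $(m+1)/(h+1)\le\ell+1$, so $n/\bar a_h=\mu a_m/\bar a_h\le C\ell^3e^{(m-h)/e}$. For such $h$, and for $0\le s\le t_0$ and $\theta\in[0,5/2]$, we obtain
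\begin{equation}\label{eq:tail}
\P\{\hgt(\Y_{t_0-s})\ge h\}\le C\ell^8\exp\Big(\theta\Big(\frac{m-h}e-s\Big)\Big).
\end{equation}
The main estimate, whose proof we postpone, is the first moment bound
\begin{equation}\label{eq:first}
\bar Z:=\int_0^{t_0}\E\big[Z(\Y_t)\,\mathbf 1\{\hgt(\Y_t)<m\}\big]\,dt\le\ell^Ce^{2\sqrt{\ell/e}}.
\end{equation}
A single use of Markov's inequality would lose a factor $1/\e$. We avoid this by using it repeatedly along an exploration of $\Y$.

The \emph{type} of $v\in\Y$ is the pair formed by its age and $\chi(v)$. By (Y2), the children of a vertex of type $(t,h)$ with $h\ge1$, together with their subtrees, form a Poisson process restricted to heights below $h$ and conditioned to contain a subtree of height $h-1$. Condition further on the oldest child with $\chi=h-1$. The other children then form a Poisson process whose intensity is at most $ds\,\P\{\Y_s\in\cdot\,,\ \hgt(\Y_s)<h\}$ on $0\le s\le t_0$. This has two consequences.

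First, let $z_h=\sup_{0<t\le t_0}\E[Z(\Y_t)\mid\hgt(\Y_t)=h]$. Then $z_h\le1+\bar Z+z_{h-1}$ for $1\le h<m$. Also $z_0\le1$, and $z_h=0$ if $h<m-\ell$. Therefore
\begin{equation}\label{eq:types}
z_h\le\ell(1+\bar Z)\qquad\text{for all }h<m.
\end{equation}
Second, call $v$ \emph{medium} if $m-\ell\le\chi(v)<m$. Given the type of a vertex, its number of medium children is stochastically at most one plus a Poisson variable. By \eqref{eq:tail} with $\theta=1$, the mean of this variable is at most $\int_0^\infty\min(1,C\ell^8e^{\ell/e-s})\,ds\le\ell$. So the number of medium children exceeds $\ell^2$ with conditional probability at most $e^{2\ell-\ell^2}$.

We now explore $\Y$, starting with the type of the root revealed. A vertex is \emph{waiting} if its type has been revealed, it is cheap, and it has not been expanded. Each step \emph{expands} a waiting vertex by revealing the types of all its children. We expand the vertices of $F_m(\Y)$ first, and then proceed in depth-first order. The exploration stops after exactly $Z(\Y)$ steps. At each stage, by (Y2), the subtrees of the waiting vertices are conditionally independent, and each has the law of a Yule tree conditioned on its type.

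Let $E_i$ be the event that $|F_m(\Y)|\le\ell^4$ and that none of the first $i$ steps reveals more than $\ell^2$ medium vertices. Suppose that $i\ge\ell^4$. Then $E_i$ and $\{Z(\Y)>i\}$ are determined by the first $i$ steps. On $E_i$, every vertex waiting after step $i$ is medium. Its parent lies in $F_m(\Y)$ or on the path from the root to the last expanded vertex, and this path has at most $\ell$ vertices outside $F_m(\Y)$. So at most $\ell^2(\ell^4+\ell)\le2\ell^6$ vertices are waiting. By \eqref{eq:types}, the conditional expectation of the number of remaining steps is at most $2\ell^7(1+\bar Z)$. With $J=\lceil6\ell^7(1+\bar Z)\rceil$, Markov's inequality gives
\[
\P\{Z(\Y)>i+J,\ E_{i+J}\}\le\tfrac13\,\P\{Z(\Y)>i,\ E_i\}.
\]
Apply this with $i=J,2J,\dots,\ell J$, and put $K=(\ell+1)J$. We find that
\[
\P\{Z(\Y)>K\}\le3^{-\ell}+Ke^{2\ell-\ell^2}+\P\{|\Y|>\ell n\}+\P\{|F_m(T_{\ell n})|>\ell^4\}.
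\]
By \eqref{eq:first}, $K\le\Lambda^Ce^{2\sqrt\Lambda}$, so the second term is at most $e^{-\ell}$. The third term is $(1-1/n)^{\ell n}\le e^{-\ell}$. Since $3\ell\mu\le\ell^4$, Lemma~\ref{lem:size} with $\de=1$ bounds the fourth term by $Ce^{-c\ell\mu}\le e^{-\ell}$. As $e^{-\ell}\le\e^e$, the lemma follows from \eqref{eq:depoisson}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:first}]
Consider a tree of height less than $m$, and a path of $d$ vertices from its root to a cheap vertex. The numbers $m-\chi(u)$ along this path are distinct positive integers with sum at most $\ell$. Hence $d\le\sqrt{2\ell}$. By (Y2) and the Mecke formula for Poisson processes \cite[Theorem 4.1]{LP},
\begin{equation}\label{eq:mecke}
\bar Z=\sum_{1\le d\le\sqrt{2\ell}}\ \int_{0<s_1<\dots<s_d<t_0}\P\Big\{\chi_1<m,\ \sum_{r=1}^d(m-\chi_r)\le\ell\Big\}\,ds_1\cdots ds_d.
\end{equation}
Here $H_1,\dots,H_d$ are independent, $H_j$ is distributed as $\hgt(\Y_{t_0-s_j})$, and $\chi_i=\max_{j\ge i}(H_j+j-i)$.

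Fix $d$, and put $\beta=(e\ell)^{-1/2}$ and $x=\beta d\le\sqrt{2/e}$. On the event in \eqref{eq:mecke}, choose $i$ maximizing $es_i-m+\chi_i$, and then $j\ge i$ with $\chi_i=H_j+j-i$. Since $\chi_i\ge\chi_j+j-i$, we have $H_j=\chi_j\in[m-\ell,m)$. A maximum is at least the average, so
\[
\beta\ell-e\beta\sum_{r=1}^ds_r+x(es_i-m+H_j+j-i)\ge0.
\]
By \eqref{eq:tail} with $\theta=ex\le\sqrt{2e}<5/2$,
\[
\E\big[e^{x(H_j-m)}\,\mathbf 1\{m-\ell\le H_j<m\}\big]\le C\ell^9e^{-exs_j}.
\]
A union bound over $i$ and $j$, with Markov's inequality, now bounds the probability in \eqref{eq:mecke} by
\[
C\ell^9e^{\beta\ell}\sum_{i\le j}\exp\Big(-e\beta\sum_{r=1}^ds_r+x(j-i)-ex(s_j-s_i)\Big).
\]
Integrate each term of the sum over the increments $s_r-s_{r-1}\in(0,\infty)$, where $s_0=0$. With $w_r=e\beta(d-r+1)\le ex$, the result is
\[
\prod_{r=1}^d\frac1{w_r}\prod_{i<r\le j}\frac{e^xw_r}{w_r+ex}\le\frac{\max(1,e^x/2)^d}{(e\beta)^d\,d!}\le\exp\Big(\frac x\beta\log\frac{\max(1,e^x/2)}x\Big),
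\]
where we used $d!\ge(d/e)^d$.

We claim that the exponent is at most $1/(e\beta)$. For $x\le\log2$, this is the inequality $x\log(1/x)\le1/e$. For $\log2\le x\le\sqrt{2/e}$, the function $e^x/(2x)$ is decreasing, so
\[
x\log\frac{e^x}{2x}\le\sqrt{2/e}\,\log\frac1{\log2}<0.32<\frac1e.
\]
Finally, $\beta\ell+1/(e\beta)=2\sqrt{\ell/e}$. Summing over $i$, $j$ and $d$ proves \eqref{eq:first}.
\end{proof}

\end{document}
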